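\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{subsection}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Involutivity for loops in quasi-surfaces]{Involutivity and gate operators for loops in quasi-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We combine the bracket and the cobracket of loops in a quasi-surface into one odd operator and compute its square in terms of the gates, over any commutative ring. The result contains Turaev's three quasi-Lie identities and a fourth identity, which measures the failure of involutivity. We determine exactly when the quasi-Lie bialgebra of loops is involutive, when it is a Lie bialgebra, and when it exists without inverting~$2$.
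\end{abstract}

\maketitle

\section{Introduction}

Goldman's bracket \cite{Go} and Turaev's cobracket \cite{Tu1} turn the module spanned by the non-trivial free homotopy classes of loops in an oriented surface into a Lie bialgebra. By a theorem of M.~Chas \cite{Ch}, this Lie bialgebra is involutive: the cobracket followed by the bracket is zero. V.~Turaev \cite{Tu2}, \cite{Tu3} extended both operations to quasi-surfaces. These are spaces in which a surface is attached to an arbitrary space along several boundary segments, called the gates. In this setting the Jacobi, co-Jacobi, and cocycle identities may fail. The main result of \cite{Tu3} computes the three defects at the gates. It concludes that the loops form a quasi-Lie bialgebra, provided that $2$ is invertible in the ground ring and the contractible loop is factored out. The extension of Chas's theorem is left there as a problem \cite[Section~4.4]{Tu3}.

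Here we solve this problem and strengthen Turaev's theorem. The bracket and a framed version of the cobracket define an odd operator~$\Delta$ on the exterior algebra of the module of loops. We associate with the $k$-th gate an operator $\Phi_k$ and prove that
$$\Delta^2=\sum_k\Phi_k .$$
This holds over any commutative ring and with the contractible loop retained. Three components of this identity lift the three theorems of \cite{Tu3}. The fourth one computes the composition of the cobracket with the bracket through a new gate operation. We also show that $\Delta$ and the $\Phi_k$ belong to an infinite commuting family of operators, which involves Turaev's gate $m$-brackets and $m$-cobrackets for all odd~$m$.

We then decide when the defects vanish. The gates split the fundamental group as a graph of groups, and according to this graph we call a quasi-surface tame, folded, or wild. Over~$\ZZ$, tame quasi-surfaces give involutive Lie bialgebras. Wild quasi-surfaces are not involutive, and for them the invertibility of~$2$ in Turaev's theorem is necessary. Folded quasi-surfaces form an exceptional family, caused by elements of order two. They are involutive, although they satisfy neither the co-Jacobi identity nor the cocycle identity. We give the answer over every commutative ring.

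The closest earlier work besides \cite{Tu3} is due to Alekseev, Naef, Pulmann, and \v Severa \cite{ANPS}. For a supergroup with an odd invariant scalar product, they construct a quasi-BV operator on the moduli space of flat connections on a surface with marked points. Its square is the action of the Cartan element, and for the supergroup $Q(n)$ it is related to the Goldman--Turaev Lie bialgebra. Merkulov \cite{Me} extends such operators to homotopy BV structures. Our formula for $\Delta^2$ is an integral counterpart, on the level of loops, of the identity in \cite{ANPS}; we use no representation spaces. Our surgeries on loops behave as Sergeev's odd transpositions \cite{Sg2}. The higher gate operators imitate his central elements for the queer Lie superalgebra, see \cite{Sg1}, \cite{BCK}.

Section~\ref{sec:alg} contains algebraic preliminaries. We construct the gate operators in Section~\ref{sec:gates} and state our theorems in Section~\ref{sec:main}. The last two sections contain their proofs.

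\section{Brackets, cobrackets, and odd operators}\label{sec:alg}

\subsection{The four defects}
We work over a non-zero commutative ring~$R$. Let $M$ be a free module and $\Lambda M=\bigoplus_n\Lambda^nM$ its exterior algebra. We embed $\Lambda^nM$ in $M^{\otimes n}$ by antisymmetrization, so that $x\wedge y=x\otimes y-y\otimes x$. Consider a bilinear bracket in~$M$ with $[x,x]=0$ for all~$x$, and a linear map $\nu:M\to\Lambda^2M$. Write $\nu(x)=\sum x'\wedge x''$ and set
\begin{align*}
J(x,y,z)&=[[x,y],z]+[[y,z],x]+[[z,x],y],\\
j_\nu&=(1+Q+Q^2)(\nu\otimes\mathrm{id})\,\nu,\\
\partial\nu(x\otimes y)&=\nu([x,y])-\ad_x\nu(y)+\ad_y\nu(x),\\
\lambda_\nu(x)&=\textstyle\sum\,[x',x''].
\end{align*}
Here $Q$ cyclically permutes three tensor factors and $\ad_z(x\otimes y)=[z,x]\otimes y+x\otimes[z,y]$. The pair $([-,-],\nu)$ is a Lie bialgebra if $J$, $j_\nu$, and $\partial\nu$ vanish. We call the pair \emph{involutive} if the composition $M\to M^{\otimes2}\to M$ of $\nu$ with the bracket is zero. This composition equals $2\lambda_\nu$.

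Let $P$ be the flip of $M^{\otimes 2}$ and $\overline P=1-P$. A \emph{quasi-Lie bialgebra} in the sense of \cite{Tu3} has three further pieces of data. The first two are a cyclically symmetric 3-bracket and a cyclically symmetric 3-cobracket; subtracting from each its reversal must give $J$ and $j_\nu$, respectively. The third is an endomorphism $\zeta$ of $M^{\otimes2}$ such that
\begin{equation}\label{eq:zeta}
P\zeta=\zeta P\quad\text{and}\quad\partial\nu=\overline P\zeta\overline P .
\end{equation}

\begin{lemma}\label{lem:zeta}
An endomorphism $\zeta$ satisfying \eqref{eq:zeta} exists if and only if all matrix coefficients of $\partial\nu$ lie in~$2R$.
\end{lemma}

\begin{proof}
If $\zeta$ commutes with $P$, then $\overline P\zeta\overline P=2\overline P\zeta$. This gives the necessity. Conversely, order a basis of~$M$. For basis vectors $x<y$, write $\partial\nu(x\otimes y)=2\overline P(z)$ and set $\zeta(x\otimes y)=z$, $\zeta(y\otimes x)=P(z)$. Set also $\zeta(x\otimes x)=0$.
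\end{proof}

\subsection{The operator $\Delta$}
As usual in the theory of involutive Lie bialgebras (see \cite{CMW}), define $\Delta:\Lambda M\to\Lambda M$ by
\begin{equation}\label{eq:Delta}
\Delta(x_1\wedge\dots\wedge x_n)=\sum_i(-1)^{i-1}\nu(x_i)\wedge x_{\hat\imath}+\sum_{i<j}(-1)^{i+j-1}[x_i,x_j]\wedge x_{\hat\imath\hat\jmath},
\end{equation}
where $x_{\hat\imath}$ and $x_{\hat\imath\hat\jmath}$ are the products with the indicated factors omitted.

\begin{lemma}\label{lem:comp}
For all $x,y,z\in M$, we have $\Delta^2(x)=\lambda_\nu(x)+j_\nu(x)$. The $\Lambda^2$-component of $\Delta^2(x\wedge y)$ is
$$\partial\nu(x\otimes y)+\lambda_\nu(x)\wedge y+x\wedge\lambda_\nu(y),$$
and the $\Lambda^1$-component of $\Delta^2(x\wedge y\wedge z)$ is $J(x,y,z)$.
\end{lemma}

\begin{proof}
We have $\Delta(x\wedge y)=[x,y]+\nu(x)\wedge y-\nu(y)\wedge x$ and $(1+Q+Q^2)(\nu(x)\otimes y)=\nu(x)\wedge y$. This gives the first claim. The $\Lambda^2$-component of $\Delta(x\wedge y\wedge z)$ is $[x,y]\wedge z+\ad_z(x\wedge y)$, and this gives the other two.
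\end{proof}

\section{Gates and multiloops}\label{sec:gates}

\subsection{Preliminaries}
Let $X$ be a path-connected space and let $M=M(X)$ be the free module on the free homotopy classes $\cl a$ of loops $a$ in~$X$. The letter $e$ stands for a constant loop and for its class. Following \cite{Tu3}, a \emph{gate} is a closed path-connected set $C\subset X$ all of whose loops contract in~$X$, equipped with a collar. A collar is a closed neighborhood $C\times[-1,1]$ of $C=C\times\{0\}$ with interior $C\times(-1,1)$.

A loop transversal to $C$ has finitely many \emph{crossings} with~$C$, which we view as points of the parametrizing circle. The sign $\ep_p$ of a crossing $p$ is $+1$ if the loop passes at~$p$ from the negative side of the collar to the positive side, and is $-1$ otherwise. Homotopic transversal loops are related by deformations through transversal loops, by \emph{finger moves}, which push a small arc across~$C$, and by the inverse moves; see the proof of \cite[Lemma~3.1]{Tu3}. A finger move creates two consecutive crossings of opposite signs. The arc between them is \emph{short}, i.e., homotopic into~$C$ relative to its ends.

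Any two paths in $C$ with the same ends are homotopic in~$X$, so we may use $C$ as a base point. If $p,q$ are points of a loop $a$ carried to~$C$, then $a_p$ is the loop $a$ based at~$p$, and $a_{pq}$ is the arc of $a$ from $p$ to $q$ closed up in~$C$. Such loops can be multiplied. The gate $m$-bracket and $m$-cobracket of \cite{Tu3} are
\begin{align*}
\mu^m_C(a_1,\dots,a_m)&=\sum\ep_{p_1}\cdots\ep_{p_m}\cl{(a_1)_{p_1}\cdots(a_m)_{p_m}},\\
\gamma_{C,m}(a)&=\sum\ep_{p_1}\cdots\ep_{p_m}\cl{a_{p_1p_2}}\otimes\cl{a_{p_2p_3}}\otimes\dots\otimes\cl{a_{p_mp_1}}.
\end{align*}
In the first sum, $p_i$ runs over the crossings of~$a_i$. The second sum runs over the sequences of distinct crossings met by $a$ in this cyclic order, and $e$ is replaced there by~$0$.

\subsection{Surgeries}
Fix a family of gates with disjoint collars. Let $V$ be a finite set of \emph{marks}, each assigned to a gate. A \emph{marked multiloop} is a finite sequence of loops together with an embedding of $V$ into the parametrizing circles such that each mark is carried to its gate. We consider marked multiloops up to orientation-preserving reparametrizations and homotopies keeping the marks on their gates. Let $W_V$ be the module they generate, subject to the rule that permuting the components multiplies a multiloop by the sign of the permutation. Accordingly, we write multiloops as $a_1\wedge\dots\wedge a_n$. Forgetting the marks gives a linear map $W_V\to\Lambda M$, $w\mapsto\cl w$.

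Let $p,q$ be distinct unmarked points of a multiloop, carried to the same gate. The \emph{surgery} $s_{pq}$ cuts the multiloop at $p,q$. It then connects, inside the gate, the end arriving at~$p$ to the end leaving~$q$, and the end arriving at~$q$ to the end leaving~$p$. Its sign is fixed by
\begin{align*}
s_{pq}(a\wedge b\wedge w)&=a_pb_q\wedge w&&\text{if }p\in a,\ q\in b,\\
s_{pq}(a\wedge w)&=a_{pq}\wedge a_{qp}\wedge w&&\text{if }p,q\in a.
\end{align*}
In both cases $s_{qp}=-s_{pq}$. All other points of the multiloop survive the surgery, so that surgeries can be composed. In the formulas below we omit the components which are not involved.

\begin{lemma}\label{lem:four}
If $p,q,u,v$ are distinct, then $s_{uv}s_{pq}=-s_{pq}s_{uv}$.
\end{lemma}

\begin{proof}
Each surgery changes the number of components by one, so surgeries involving no common component anticommute. In general, the two compositions give the same loops, and we compare the signs. Up to exchanging $p$ with $q$, $u$ with $v$, and the two pairs, five cases remain. In the table, points on one loop are listed in their cyclic order, and $A$ denotes the same loop throughout a row.
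$$
\begin{array}{l|l|l|l}
\text{position}&\text{input}&s_{uv}s_{pq}&s_{pq}s_{uv}\\ \hline
p\in a;\ q,u\in b;\ v\in c&a\wedge b\wedge c&A&-A\\
p,u\in a;\ q,v\in b&a\wedge b&a_{up}b_{qv}\wedge a_{pu}b_{vq}&a_{pu}b_{vq}\wedge a_{up}b_{qv}\\
p,u,q\in a;\ v\in b&a\wedge b&-A\wedge a_{qp}&A\wedge a_{qp}\\
p,q,u,v\in a&a&-a_{uv}\wedge A\wedge a_{pq}&-a_{pq}\wedge A\wedge a_{uv}\\
p,u,q,v\in a&a&A&-A
\end{array}
$$
In each row the last two entries are opposite.
\end{proof}

Let $p,q,r$ be distinct unmarked points carried to the same gate. We may assume the multiloop to be constant near~$p$. Pick points $p',p''$ near $p$ with $p'$ preceding $p''$, and set $T_{pqr}=s_{p''r}s_{p'q}$. This operation connects the ends arriving at $p,q,r$ to the ends leaving $q,r,p$, respectively.

\begin{lemma}\label{lem:three}
We have $T_{pqr}=T_{qrp}$, and
\begin{align}
T_{pqr}(a\wedge b\wedge c)&=a_pb_qc_r&&\text{if }p\in a,\ q\in b,\ r\in c,\label{T1}\\
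T_{pqr}(a\wedge b)&=a_{qp}\wedge a_{pq}b_r&&\text{if }p,q\in a,\ r\in b,\label{T2}\\
T_{pqr}(a)&=a_{pq}a_{rp}a_{qr}&&\text{if $a$ meets $p,q,r$ in this order},\label{T3}\\
T_{pqr}(a)&=a_{pr}\wedge a_{rq}\wedge a_{qp}&&\text{if $a$ meets $p,r,q$ in this order}.\label{T4}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{T1} follows from the definitions. If $p,q,r\in a$, then $s_{p'q}(a)=a_{pq}\wedge a_{qp}$, with $p''$ on the first factor. The second surgery joins the two factors if $r\in a_{qp}$ and splits the first factor if $r\in a_{pq}$. This gives \eqref{T3} and \eqref{T4}. These three formulas are invariant under cyclic permutations of $p,q,r$. If $p,q\in a$ and $r\in b$, then
\begin{align*}
T_{pqr}(a\wedge b)&=s_{p''r}(a_{pq}\wedge a_{qp}\wedge b)=-a_{pq}b_r\wedge a_{qp},\\
T_{qrp}(a\wedge b)&=s_{q''p}(a_{q'}b_r)=a_{qp}\wedge a_{pq}b_r,\\
T_{rpq}(a\wedge b)&=-s_{r''q}(a_pb_{r'})=-a_{pq}b_r\wedge a_{qp},
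\end{align*}
and the three results are equal.
\end{proof}

\subsection{Surgeries at the marks}\label{sec:marks}
Suppose that each mark $p$ carries a sign $\ep_p$. By cutting at $p$ we mean cutting immediately before $p$ if $\ep_p=+1$ and immediately after $p$ if $\ep_p=-1$. For distinct marks $p,q,r$ on one gate, this defines endomorphisms $s_{pq}$ and $T_{pqr}$ of $W_V$. When two surgeries at $p$ are composed, the later cut lies between the earlier cut and~$p$. Set
$$t_{pq}=\ep_p\ep_q\,s_{pq},\qquad\Theta_{pqr}=\ep_p\ep_q\ep_r\,(T_{pqr}+T_{prq}).$$
Then $t_{qp}=-t_{pq}$. By Lemma~\ref{lem:three}, $\Theta_{pqr}$ is symmetric in $p,q,r$. We write $e$ also for the operator $w\mapsto e\wedge w$ on $W_V$.

We always mark a multiloop transversal to the gates by its crossings, with their signs. For such a multiloop~$a$, all the cuts can be made on the negative sides of the collars. Therefore $t_{pq}(a)$ is, up to sign, again a transversal multiloop marked by its crossings, and it differs from $a$ only on the negative sides of the collars.

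\begin{lemma}\label{lem:rel}
(i) The operator $t_{pq}$ anticommutes with $e$, and with $t_{uv}$ whenever $\{p,q\}\cap\{u,v\}=\emptyset$.

(ii) $t_{pq}t_{pr}+t_{pr}t_{pq}=\Theta_{pqr}$ for distinct marks $p,q,r$ on one gate.

(iii) $t_{pq}^2=\ep_p\,\mathrm{id}$ if $\ep_p=\ep_q$, and $t_{pq}^2=e\,t_{pq}$ if $\ep_p=+1$, $\ep_q=-1$.
\end{lemma}

\begin{proof}
Claim (i) follows from the sign rule and Lemma~\ref{lem:four}.

If $\ep_p=+1$, then $t_{pr}t_{pq}=\ep_q\ep_rs_{p''r}s_{p'q}=\ep_q\ep_rT_{pqr}$. If $\ep_p=-1$, then $t_{pr}t_{pq}=\ep_q\ep_rs_{p'r}s_{p''q}=-\ep_q\ep_rT_{prq}$ by Lemma~\ref{lem:four}. Symmetrizing in $q,r$, we get (ii).

If $\ep_p=\ep_q=+1$, then $t_{pq}^2=s_{p''q''}s_{p'q'}$. This operator carries $a$ to $a$ when $p,q\in a$, and $a\wedge b$ to $a\wedge b$ when $p\in a$, $q\in b$. If $\ep_p=\ep_q=-1$, then the two factors come in the opposite order, which changes the sign. Finally, let $\ep_p=+1$ and $\ep_q=-1$. After the first surgery, some component $c$ contains a short arc from $q$ to~$p$. The second surgery cuts this arc twice and carries $c$ to $c\wedge e=-e\wedge c$. So $t_{pq}^2=-e\,s_{pq}=e\,t_{pq}$.
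\end{proof}

\subsection{The cubic gate operator}
Let $C$ be one of the gates, and let $n_\pm$ be the number of marks of sign $\pm1$ on~$C$. Define an endomorphism of $W_V$ by
\begin{equation}\label{eq:Phi}
\widehat\Phi_C=\sum_{\{p,q,r\}}\Theta_{pqr}+\Bigl(\binom{n_+}2-\binom{n_-}2\Bigr)\mathrm{id}+\sum_{\ep_p=1,\ \ep_q=-1}e\,t_{pq},
\end{equation}
where the sums run over the marks on~$C$.

\begin{lemma}\label{lem:square}
For any linear order of the marks on $C$, the operator $D_C=\sum_{q<p}t_{pq}$ satisfies $D_C^2=\widehat\Phi_C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rel}. Disjoint pairs of marks contribute zero. The squares $t_{pq}^2$ give the last two terms of \eqref{eq:Phi}. For $r<q<p$, the anticommutators of the pairs $(t_{pq},t_{pr})$, $(t_{pq},t_{qr})$, $(t_{pr},t_{qr})$ are $\Theta_{pqr}$, $-\Theta_{pqr}$, $\Theta_{pqr}$. Their sum is $\Theta_{pqr}$.
\end{proof}

\begin{lemma}\label{lem:Phi}
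There is a unique endomorphism $\Phi_C$ of $\Lambda M$ such that $\Phi_C\cl a=\cl{\widehat\Phi_Ca}$ for all multiloops $a$ transversal to~$C$.
\end{lemma}

\begin{proof}
It suffices to check that $\cl{\widehat\Phi_Ca}$ is preserved under a finger move. Let the move create a short arc from a crossing $u$ to a crossing~$v$. The triples containing $u$ but not $v$ cancel the triples containing $v$ but not~$u$. For any old crossing~$r$, Formulas \eqref{T2}--\eqref{T4} give
$$\cl{T_{uvr}a}=\cl a,\qquad\cl{T_{vur}a}=e\wedge\cl{s_{ur}a}.$$
Since $\ep_u\ep_v=-1$, the first term of \eqref{eq:Phi} changes by
$$-(n_+-n_-)\cl a-\sum_r\ep_r\,e\wedge\cl{s_{ur}a}.$$
The second term changes by $(n_+-n_-)\cl a$. In the third term, the pair formed by $u$ and $v$ contributes a multiple of $e\wedge e=0$. Each old crossing $r$ is paired with the new crossing of the opposite sign, and this pair contributes $\ep_r\,e\wedge\cl{s_{ur}a}$. So the total change is zero.
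\end{proof}

Lemma~\ref{lem:three} makes $\Phi_C$ explicit. For loops $a,b$ transversal to~$C$, set
\begin{align*}
\kappa_C(a)&=\Bigl(\binom{n_+(a)}2-\binom{n_-(a)}2\Bigr)\cl a+\sum\ep_p\ep_q\ep_r\cl{a_{pq}a_{rp}a_{qr}},\\
\chi_C(a)&=\sum\ep_p\ep_q\ep_r\cl{a_{pq}}\wedge\cl{a_{qr}}\wedge\cl{a_{rp}}+\sum_{\ep_p=1,\ \ep_q=-1}e\wedge\cl{a_{qp}}\wedge\cl{a_{pq}}.
\end{align*}
The unmarked sums run over the three-element sets of crossings of~$a$, each labeled $p,q,r$ in the cyclic order of~$a$. Set also
\begin{align*}
\sigma_C(a,b)&=\sum_{p,q\in a,\ p\ne q}\ \sum_{r\in b}\ep_p\ep_q\ep_r\cl{a_{qp}}\wedge\cl{a_{pq}b_r},\\
\beta_C(a,b)&=\bigl(n_+(a)n_+(b)-n_-(a)n_-(b)\bigr)\cl a\wedge\cl b+\sigma_C(a,b)-\sigma_C(b,a)\\
&\qquad+\sum_{p\in a,\ q\in b,\ \ep_p=-\ep_q}\ep_q\,e\wedge\cl{a_pb_q}.
\end{align*}
Then $\Phi_C\cl a=\kappa_C(a)+\chi_C(a)$. The $\Lambda^2$-component of $\Phi_C\cl{a\wedge b}$ is
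$$\beta_C(a,b)+\kappa_C(a)\wedge\cl b+\cl a\wedge\kappa_C(b),$$
and the $\Lambda^1$-component of $\Phi_C\cl{a\wedge b\wedge c}$ is $\mu^3_C(a,b,c)-\mu^3_C(c,b,a)$. In particular, $\kappa_C$, $\chi_C$, and $\beta_C$ are homotopy invariant.

\subsection{Higher gate operators}\label{sec:higher}
Let $m\ge1$ be odd. Add to $V$ an auxiliary mark $o$ on $C$ with $\ep_o=+1$, and let $e_o$ be a constant loop carrying this mark. Set $N=\sum_qt_{oq}$, where $q$ runs over the marks of $V$ on~$C$. For $w\in W_V$, let $\widehat\Psi_{C,m}(w)\in W_V$ be obtained from $N^m(e_o\wedge w)$ by forgetting the mark~$o$.

\begin{lemma}\label{lem:Psi}
(i) There is a unique endomorphism $\Psi_{C,m}$ of $\Lambda M$ such that $\Psi_{C,m}\cl a=\cl{\widehat\Psi_{C,m}a}$ for all multiloops $a$ transversal to~$C$.

(ii) This endomorphism changes the degree by at most $m-1$. Its component $\Lambda^mM\to M$ is
$$A_{C,m}(x_1,\dots,x_m)=\sum_{\sigma\in S_m}\sgn(\sigma)\,\mu^m_C(x_{\sigma(1)},\dots,x_{\sigma(m)}).$$
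Modulo $e$, its component $M\to\Lambda^mM$ is obtained from $\gamma_{C,m}$ by replacing $\otimes$ with~$\wedge$.
\end{lemma}

\begin{proof}
(i) Let a finger move create a short arc from $u$ to~$v$. Let $W'$ be the span of the marked multiloops in which $u$ is followed by $v$ along a short arc, and let $F$ be the map forgetting $u$ and~$v$. The operators $t_{oq}$ with $q\ne u,v$ preserve $W'$ and commute with~$F$. If $\ep_u=-1$, then the cuts at $u$ and $v$ both lie on the short arc, and $t_{ou}+t_{ov}=0$ on~$W'$. If $\ep_u=+1$, then both cuts lie outside the short arc. In that case $t_{ou}$ and $t_{ov}$ preserve $W'$, and $F(t_{ou}+t_{ov})=0$ on~$W'$. In both cases $N$ preserves $W'$, and $F$ intertwines it with the operator $N$ of the original multiloop. This implies (i).

(ii) Consider a term $t_{oq_m}\cdots t_{oq_1}(e_o\wedge a)$. The first surgery joins $e_o$ to a component of~$a$, and each of the others changes the number of components by one. This gives the bound on the degree. To get one loop from $m$ loops, we must choose the marks $q_i$ on distinct components. These components are then multiplied in the order of the surgeries, which gives $A_{C,m}$.

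To get $m$ loops from one loop~$a$, all surgeries but the first must be splittings. For distinct $q_i$, this means that $a$ meets them in the cyclic order $q_1,q_m,\dots,q_2$. The resulting term is
$$\ep_{q_1}\cdots\ep_{q_m}\,a_{q_1q_m}\wedge a_{q_mq_{m-1}}\wedge\dots\wedge a_{q_2q_1}.$$
If a mark is repeated, then the first repetition splits off a contractible loop with no marks from~$V$. This loop survives all further splittings, so the term is zero modulo~$e$.
\end{proof}

\section{Quasi-surfaces and main theorems}\label{sec:main}

\subsection{Quasi-surfaces}
We use the setting of \cite{Tu3}. Let $\Sigma$ be a smooth oriented surface and let $\alpha\subset\partial\Sigma$ be a non-empty finite union of disjoint closed segments. A \emph{quasi-surface} is a path-connected space $X$ obtained by attaching $\Sigma$ to a space $Y$ along a continuous map $\alpha\to Y$. Fix a collar $\alpha\times[-1,1]\subset\Sigma$ of $\alpha=\alpha\times\{-1\}$, and set $\Sigma'=\Sigma\setminus(\alpha\times[-1,0))\subset X$. The components $\alpha_k$ of $\alpha\times\{0\}$ are gates, whose positive sides lie in~$\Sigma'$. We abbreviate the subscript $\alpha_k$ to~$k$. We orient each gate so that its direction, followed by a vector pointing into~$\Sigma'$, is a positive basis. This defines an order $<$ on each gate.

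A family of loops is \emph{generic} if its part in $\Sigma'$ is smoothly immersed, meets $\partial\Sigma'$ transversely and only inside the gates, and has no multiple points other than transversal double points in $\Int\Sigma'$. It is \emph{simple} if, in addition, there are no such double points. Every finite family of loops is homotopic to a simple one \cite[Lemma~5.1]{Tu3}.

\subsection{The bracket and the cobracket}
Turaev's bracket in $M=M(X)$ is alternating, and on a simple pair of loops it is given by
\begin{equation}\label{eq:br}
[\cl a,\cl b]=\sum_{q<p}\ep_p\ep_q\cl{a_pb_q}-\sum_{p<q}\ep_p\ep_q\cl{a_pb_q}.
\end{equation}
Here $p\in a$ and $q\in b$ run over the crossings with a common gate; see \cite[Lemma~4.1 and Section~7]{Tu3}.

To retain the class $e$ in the cobracket, we use a framing, as is done for surfaces in \cite[Section~18]{Tu1}, \cite{AKKN}, \cite{ANPS}. Fix a line field $\xi$ on $\Sigma'$ tangent to the gates. Such a field exists because $H^2(\Sigma',\bigcup_k\alpha_k;\ZZ)=0$. For a generic loop~$a$, let $\tau(a)$ be the algebraic number of times its tangent line passes through $\xi$ in~$\Sigma'$, with counterclockwise passages counted positively. A double point $r\in\Sigma'$ of $a$ splits it into two loops $a^1_r,a^2_r$, numbered so that their initial tangent vectors form a positive basis. Set
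\begin{equation}\label{eq:cobr}
\nu(a)=2\sum_r\cl{a^1_r}\wedge\cl{a^2_r}+\sum_{q<p}\ep_p\ep_q\cl{a_{pq}}\wedge\cl{a_{qp}}+\tau(a)\,e\wedge\cl a,
\end{equation}
where $p,q$ run over the crossings of $a$ with a common gate. Replacing $e$ by $0$ in all tensor factors, we recover Turaev's cobracket \cite[Lemma~4.3]{Tu3}.

\begin{lemma}
Formula \eqref{eq:cobr} defines a linear map $\nu:M\to\Lambda^2M$.
\end{lemma}

\begin{proof}
By \cite[Section~2.3]{Tu2}, homotopic generic loops are related by deformations through generic loops, the three Reidemeister moves in $\Int\Sigma'$, finger moves, and moves pushing a double point across a gate. The deformations and the third Reidemeister move preserve all terms of \eqref{eq:cobr}. The second move creates two opposite terms. A counterclockwise curl adds $2\cl a\wedge e$ to the first sum and adds $2$ to $\tau(a)$, and these changes cancel. For a clockwise curl both signs are reversed.

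Near a gate, view $\Sigma'$ as the upper half-plane with $\xi$ horizontal. Let a finger move create crossings $q<p$. The pairs containing exactly one of them cancel. If the short arc runs from $q$ to~$p$, then the pair $q,p$ contributes $e\wedge\cl a$. At the same time $\tau(a)$ decreases by~$1$, since either a clockwise half-turn enters $\Sigma'$ or a counterclockwise half-turn leaves it. If the short arc runs from $p$ to~$q$, then both signs are reversed.

Finally, let the branches through adjacent crossings $q<p$ meet just above the gate, and set $z=\ep_p\ep_q\cl{a_{qp}}\wedge\cl{a_{pq}}$. The double point contributes $2z$ and the pair $q,p$ contributes~$-z$. After the double point is pushed across the gate, we have $p<q$, and this pair contributes~$z$. The other terms do not change.
\end{proof}

Representing $e$ by a point of $Y$, we see that $[e,M]=0$ and $\nu(e)=0$. So both operations descend to $M_\circ=M/Re$, where they are Turaev's operations and do not depend on~$\xi$.

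\subsection{The identities}
Let $\Delta$ be the operator \eqref{eq:Delta} determined by this bracket and this cobracket.

\begin{theor}\label{MAIN}
For any quasi-surface $X$ and any commutative ring $R$, we have
$$\Delta^2=\sum_k\Phi_k:\Lambda M\to\Lambda M .$$
In particular, for all $x,y,z\in M$,
\begin{gather*}
J(x,y,z)=\sum_k\bigl(\mu^3_k(x,y,z)-\mu^3_k(z,y,x)\bigr),\qquad j_\nu(x)=\sum_k\chi_k(x),\\
\partial\nu(x\otimes y)=\sum_k\beta_k(x,y),\qquad\lambda_\nu(x)=\sum_k\kappa_k(x).
\end{gather*}
\end{theor}

The first of these four formulas is Theorem~4.2 of \cite{Tu3}. Modulo~$e$, the second one is Theorem~4.4 of \cite{Tu3}, and the third one, multiplied by~$2$, is Theorem~4.5 of \cite{Tu3}. The last formula is the extension of Chas's theorem: the composition of the cobracket with the bracket equals $2\sum_k\kappa_k$.

\begin{theor}\label{MAIN2}
The operators $\Delta$, $\Phi_k$, and $\Psi_{k,m}$, for all gates $\alpha_k$ and all odd $m\ge1$, commute with one another.
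\end{theor}

Each homogeneous component of these relations is an identity between operations on loops. For example, by Lemma~\ref{lem:Psi}, the component $\Lambda^{m+1}M\to M$ of the relation $\Delta\Psi_{k,m}=\Psi_{k,m}\Delta$ is the Chevalley--Eilenberg cocycle equation for the antisymmetrized gate $m$-bracket:
\begin{multline*}
\sum_{i=0}^m(-1)^i[x_i,A_{k,m}(x_0,\dots,\hat x_i,\dots,x_m)]\\
+\sum_{i<j}(-1)^{i+j}A_{k,m}([x_i,x_j],x_0,\dots,\hat x_i,\dots,\hat x_j,\dots,x_m)=0 .
\end{multline*}
Theorems \ref{MAIN} and \ref{MAIN2} are proved in Section~\ref{sec:proof1}.

\subsection{Tame, folded, and wild quasi-surfaces}
We associate with $X$ a finite connected bipartite graph~$\Gamma$. Its \emph{surface vertices} are the components of~$\Sigma$, its \emph{singular vertices} are the path components of~$Y$, and its edges are the gates. Let $G_v$ be the fundamental group of the component corresponding to a vertex~$v$. For a surface vertex this group is torsion-free.

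As long as there is a vertex of degree $1$ with trivial group, delete it together with its edge. We call the remaining graph the \emph{core}. A vertex $v$ having degree $d\ge1$ in the core is of one of three kinds:
\begin{itemize}
\item it is \emph{flat} if $d=2$ and $G_v=1$;
\item it is a \emph{fold} if $d=1$ and $G_v\cong\ZZ/2$;
\item it is \emph{branched} otherwise, i.e., if $d\,\vert G_v\vert\ge3$.
\end{itemize}
All folds are singular vertices. We call $X$ \emph{wild} if the core has a branched surface vertex and a branched singular vertex. We call $X$ \emph{folded} if it is not wild and the core has a branched surface vertex and a fold. In all other cases, including that of a core without edges, $X$ is \emph{tame}.

The \emph{content} of a homomorphism of free abelian groups is the greatest common divisor of its matrix coefficients. Only the zero homomorphism has content~$0$.

\begin{theor}\label{MAIN3}
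Let $R=\ZZ$. On $M_\circ$, the maps $j_\nu$, $\partial\nu$, $\lambda_\nu$ have the following contents:
$$
\begin{array}{l|ccc}
X&j_\nu&\partial\nu&\lambda_\nu\\ \hline
\text{tame}&0&0&0\\
\text{folded}&2&2&0\\
\text{wild}&1&1&1
\end{array}
$$
Moreover, the operator $\Delta^2$ on $\Lambda M_\circ$ is zero if $X$ is tame and is divisible by $2$ if $X$ is folded.
\end{theor}

Theorem~\ref{MAIN3} is proved in Section~\ref{sec:proof2}. The operations over $R$ are obtained from those over $\ZZ$ by extension of scalars. Also, $J$ and $j_\nu$ have the form required in a quasi-Lie bialgebra over any ring, by Theorem~\ref{MAIN}. So Theorem~\ref{MAIN3} and Lemmas \ref{lem:zeta}, \ref{lem:comp} give the following.

\begin{corol}\label{MAIN4}
Let $R$ be a non-zero commutative ring. The module $M_\circ$ with Turaev's bracket and cobracket

(i) is involutive if and only if $X$ is not wild or $2=0$ in~$R$;

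(ii) is a Lie bialgebra if and only if $X$ is tame, or $X$ is folded and $2=0$ in~$R$;

(iii) extends to a quasi-Lie bialgebra in the sense of \cite{Tu3} if and only if $X$ is not wild or $2$ is invertible in~$R$.
\end{corol}

Thus the hypothesis $1/2\in R$ cannot be removed from \cite[Corollary~4.6]{Tu3}. Over a general ring, the axiom \eqref{eq:zeta} has to be replaced by the formula for $\partial\nu$ in Theorem~\ref{MAIN}.

\subsection{Examples}
1. A connected surface with boundary is a tame quasi-surface with $Y=\alpha$ a segment. The operations are then twice the usual ones. For $R=\ZZ$, we recover Chas's theorem for such surfaces.

2. Let $\Sigma$ be a disk with three gates and let $Y$ be a point. This quasi-surface is wild. Let $x$ and $y$ be the loops entering the disk through the first gate and leaving it through the second and the third gate, respectively. Then $\lambda_\nu\cl{xy}=\cl{xy}$.

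3. Suppose that there is only one gate, so that $\pi_1(X)=\pi_1(\Sigma)*\pi_1(Y)$. For $g_1,g_2\in\pi_1(\Sigma)$ and $h_1,h_2\in\pi_1(Y)$, Theorem~\ref{MAIN} gives
$$\lambda_\nu\cl{g_1h_1g_2h_2}=\cl{(g_1g_2-g_2g_1)(h_1h_2-h_2h_1)},$$
where $\cl{\ }$ is extended linearly to the group algebra.

4. An annulus attached along one gate to a projective plane is folded. Over~$\ZZ$, its loops give an involutive quasi-Lie bialgebra which is not a Lie bialgebra.

\section{Proof of Theorems \ref{MAIN} and \ref{MAIN2}}\label{sec:proof1}

\subsection{Proof of Theorem \ref{MAIN}}
The module $\Lambda M$ is spanned by the classes of simple multiloops. Fix such a multiloop~$a$ and let $V$ be the set of its crossings with the gates. Let $S\subset W_V$ be the span of the simple multiloops which coincide with $a$ in~$\Sigma'$. By Section~\ref{sec:marks}, $S$ is preserved by the operators $t_{pq}$, $e$, and $\widehat\Psi_{k,m}$. The sum of the numbers $\tau$ over the components is the same for all these multiloops; we denote it by~$\tau$.

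Order the marks on each gate by $<$, and set $D_k=\sum_{q<p}t_{pq}$ and $D=\sum_kD_k$. Comparing \eqref{eq:Delta}, \eqref{eq:br}, \eqref{eq:cobr} with the definition of the surgeries, we see that
\begin{equation}\label{eq:lift}
\Delta\cl w=\cl{(D+\tau e)w}\quad\text{for all }w\in S.
\end{equation}
Indeed, the pairs of marks on distinct components give the bracket. The pairs on one component, together with $\tau e$, give the cobracket.

By Lemma~\ref{lem:rel}(i), the operators $D_k$ anticommute with each other and with~$e$. Applying \eqref{eq:lift} twice and using $e\wedge e=0$ and Lemmas \ref{lem:square}, \ref{lem:Phi}, we get
$$\Delta^2\cl a=\cl{(D+\tau e)^2a}=\sum_k\cl{D_k^2a}=\sum_k\Phi_k\cl a .$$
The four formulas of the theorem now follow from Lemma~\ref{lem:comp} and the description of the components of $\Phi_k$ after Lemma~\ref{lem:Phi}.

\subsection{Proof of Theorem \ref{MAIN2}}
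The operator $D_k^2$ commutes with $e$ and with all~$D_l$. Since $\Phi_k\cl w=\cl{D_k^2w}$ for $w\in S$, the operator $\Phi_k$ commutes with $\Delta$ and with all~$\Phi_l$.

Fix $k,m$ and set $\widehat\Psi=\widehat\Psi_{k,m}$. We claim that, for any set of marks~$V$, the operator $\widehat\Psi$ commutes with all $t_{pq}$ on~$W_V$. If $p,q$ lie on $\alpha_k$, then by Lemma~\ref{lem:rel}(ii) the anticommutator of $t_{pq}$ with $t_{op}+t_{oq}$ is $-\Theta_{opq}+\Theta_{opq}=0$. Together with Lemma~\ref{lem:rel}(i), this shows that every $t_{pq}$ anticommutes with~$N$. It also anticommutes with $w\mapsto e_o\wedge w$. As $m$ is odd, the claim follows. For the same reason $\widehat\Psi$ commutes with~$e$. Hence $\Psi_{k,m}$ commutes with $\Delta$ and with all~$\Phi_l$.

It remains to compare $\Psi_{k,m}$ with $\Psi_{l,n}$. Let $c$ be a small circle crossing $\alpha_l$ at two points $u,v$ with $\ep_u=+1$ and $\ep_v=-1$. Set $N'=\sum_qt_{uq}$, where $q$ runs over the crossings of $a$ with~$\alpha_l$. Forgetting $v$ turns $c$ into a constant loop marked by~$u$. Therefore
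$$\Psi_{l,n}\cl w=\cl{(N')^n(c\wedge w)}\quad\text{for all }w\in S.$$
All terms on the right are transversal multiloops with the set of crossings $V\cup\{u,v\}$. Consider the operator $\widehat\Psi$ for this larger set of marks. It commutes with $N'$ by the claim above. Also, $\widehat\Psi(c\wedge a)=c\wedge\widehat\Psi a$. For $k\ne l$ this is clear, and for $k=l$ it holds because $t_{ou}+t_{ov}$ annihilates every multiloop having $c$ as a component. Thus
$$\Psi_{k,m}\Psi_{l,n}\cl a=\cl{\widehat\Psi(N')^n(c\wedge a)}=\cl{(N')^n(c\wedge\widehat\Psi a)}=\Psi_{l,n}\Psi_{k,m}\cl a .$$

\section{Proof of Theorem \ref{MAIN3}}\label{sec:proof2}

\subsection{Preliminaries}
In this section $R=\ZZ$ and we compute in $\Lambda M_\circ$. So the last term of \eqref{eq:Phi} disappears.

By the van Kampen theorem, $\pi_1(X)$ is the fundamental group of the graph of groups $\Gamma$ with vertex groups $G_v$ and trivial edge groups. For an oriented edge~$E$, let $\overline E$ be the opposite edge. A \emph{turn} at a vertex $v$ is a triple $(E,g,E')$, where $E$ ends at~$v$, $E'$ starts at~$v$, $g\in G_v$, and $g\ne1$ if $E'=\overline E$. A \emph{reduced loop} of length $n\ge1$ is a cyclic word $E_1g_1\cdots E_ng_n$ in which all triples $(E_i,g_i,E_{i+1})$ are turns.

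We use the normal form theorem for graphs of groups, see \cite[Chapter~I, Sections 5.2 and 6.4]{Se}. It says that cancelling the subwords $E\,1\,\overline E$ carries any loop either into a vertex group or to a reduced loop. Moreover, which case occurs, and the reduced loop itself, depend only on the free homotopy class. Loops of the first kind have length~$0$ and can be chosen to miss the gates. Reduced loops lie in the core.

\begin{lemma}\label{lem:flat}
If the edge $k$ is not in the core, then $\Phi_k=0$. If $k,l$ are the two edges of the core at a flat vertex, then $\Phi_k=-\Phi_l$.
\end{lemma}

\begin{proof}
We evaluate \eqref{eq:Phi} on multiloops whose components are reduced or miss the gates. The first claim is then clear. For the second one, note that the crossings with $\alpha_k$ and $\alpha_l$ come in pairs, joined by arcs in the simply connected space corresponding to the flat vertex. Surgeries at corresponding crossings therefore give homotopic results. The two crossings of a pair have opposite signs, since the positive sides of both gates face this vertex, or else both negative sides do. Reversing all the signs multiplies \eqref{eq:Phi} by~$-1$.
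\end{proof}

\subsection{The tame case}
If $X$ is tame and the core has edges, then either all its surface vertices are flat or all its singular vertices are flat. Since the core is bipartite, these flat vertices divide its edges into pairs. By Theorem~\ref{MAIN} and Lemma~\ref{lem:flat}, $\Delta^2=0$. The same holds if the core has no edges. By Lemma~\ref{lem:comp}, all the defects vanish.

\subsection{The folded case}
Here every singular vertex of the core is flat or a fold. So $\Delta^2$ is the sum of the operators $\Phi_k$ over the edges $k$ of the core incident to the folds.

Fix a fold $v$ with edge~$k$, and let $h$ generate~$G_v$. The gate $\alpha_k$ separates~$X$, and $\pi_1(X)=G*G_v$, where $G$ is the group of the other side. Consider a multiloop whose excursions through $\alpha_k$ to the side of $v$ all represent~$h$. Let the $i$-th excursion run from the crossing $p_i$ to the crossing $q_i$, so that $\ep_{p_i}=-1$ and $\ep_{q_i}=+1$. For $i\ne j$, define $B_{ij}\in\Lambda M_\circ$ as follows. Replace the excursions $i$ and $j$ by points and apply the surgery $s_{ij}$ at these points. Then insert $h$ into the strand which arrives at $i$ and leaves from~$j$.

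\begin{lemma}\label{lem:fold}
The value of $\Phi_k$ on this multiloop is $2\,\cl h\wedge\sum_{i\ne j}B_{ij}$.
\end{lemma}

\begin{proof}
The second term of \eqref{eq:Phi} is zero because $n_+=n_-$. Consider a triple of crossings belonging to three distinct excursions, and replace each crossing by the other end of its excursion. Each of the three new strands contains $0$, $1$, or $2$ letters~$h$, and the replacement preserves this number modulo~$2$. As $h^2=1$, the results of the surgeries do not change, while the product of the three signs is reversed. So all these triples cancel.

The remaining triples have the form $\{p_i,q_i,r\}$ with $r\in\{p_j,q_j\}$ and $j\ne i$. The operation $T_{p_iq_ir}$ moves the $i$-th excursion to the point~$r$. Its result is the same for both values of~$r$, and these two terms cancel. The operation $T_{q_ip_ir}$ splits off the $i$-th excursion. By \eqref{T2} and \eqref{T4}, it gives $\cl h\wedge B_{ij}$ for $r=p_j$ and $-\cl h\wedge B_{ji}$ for $r=q_j$. The products of the three signs are $+1$ and $-1$, respectively. Hence the ordered pair $(i,j)$ contributes $\cl h\wedge(B_{ij}+B_{ji})$.
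\end{proof}

Lemma~\ref{lem:fold} shows that $\Delta^2$ is divisible by~$2$ and carries $M_\circ$ into $\Lambda^3M_\circ$. In particular, $\lambda_\nu=0$. It remains to find a coefficient $2$ in $j_\nu$ and in~$\partial\nu$.

The group $G$ has an element $g$ of infinite order. Indeed, $G$ is the free product of a free group and the vertex groups other than~$G_v$. If it were a torsion group, then the core would be a tree with at most one vertex $v'\ne v$ having a non-trivial group, and $v'$ would be singular. The core would then be a path from $v$ to $v'$ with flat interior vertices. This is impossible, since it has a branched surface vertex.

For $a=hghg^2$, we have
$$\Phi_k\cl a=2\,\cl h\wedge\bigl(\cl g\wedge\cl{g^2h}+\cl{g^2}\wedge\cl{gh}\bigr).$$
So the coefficient of $\cl h\wedge\cl g\wedge\cl{g^2h}$ is~$2$.

Next, let $b=hg^4hg^8$ and write $w(i,j,l)=\cl{hg^ihg^jhg^l}$. The $\Lambda^2$-component of $\Phi_k\cl{a\wedge b}$ is
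$$2\,\cl h\wedge\sum_{i\in\{1,2\},\ j\in\{4,8\}}\bigl(w(i,j,15-i-j)-w(j,i,15-i-j)\bigr).$$
The eight triples here are distinct up to cyclic permutations, and so they give eight distinct conjugacy classes. Thus the coefficient of $\cl h\wedge w(1,4,10)$ is~$2$.

The other folds do not affect these two coefficients. Indeed, by Lemma~\ref{lem:fold}, each of their terms contains the class of an element of order two in~$G$. By Lemma~\ref{lem:comp}, both $j_\nu$ and $\partial\nu$ have content~$2$.

\subsection{The wild case}
Erase all flat vertices of the core, merging the two edges at each of them. From now on, edges, turns, and lengths refer to the resulting graph. By Lemma~\ref{lem:flat}, an edge made of $n$ gates contributes to $\Delta^2$ zero if $n$ is even, and the operator $\Phi_k$ of its first gate if $n$ is odd.

In the core, take a shortest path from a branched singular vertex to a branched surface vertex. Its interior vertices are flat, so it becomes a single oriented edge~$E$. This edge is made of an odd number of gates and crosses the first of them with sign~$+1$. Each occurrence of $E$ in a reduced loop has an \emph{incoming turn} $(E',g,E)$ and an \emph{outgoing turn} $(E,g',E'')$.

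\begin{lemma}\label{lem:xy}
There are reduced loops $x,y$, each containing the oriented edge $E$ exactly once, which have distinct incoming turns and distinct outgoing turns at~$E$.
\end{lemma}

\begin{proof}
Any turn at a vertex $v$ extends to a set of turns at $v$ which uses each incoming edge once and each outgoing edge once. If $G_v\ne1$, take any suitable bijection and label the reversals by non-trivial elements. If $G_v=1$, take a suitable permutation of the half-edges at $v$ without fixed points. Such sets of turns, chosen at all vertices, define a permutation of the oriented edges. Its cycles are reduced loops containing each oriented edge at most once.

Hence every possible incoming or outgoing turn of $E$ occurs in a reduced loop containing $E$ exactly once. Both ends of $E$ are branched, so there are at least two turns of each kind. Take two such loops with distinct outgoing turns. If their incoming turns are distinct, we are done. Otherwise, take a third such loop with a different incoming turn. Its outgoing turn differs from that of one of the first two loops.
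\end{proof}

Write $x$ and $y$ as words beginning with~$E$. Every non-empty cyclic word in the letters $x,y$ is then a reduced loop, and the occurrences of $E$ in it correspond to the gaps between the letters. Distinct cyclic words give distinct free homotopy classes.

For a multiloop $c$ with reduced components, let $f(c)$ be the number of occurrences of $E$ having the incoming turn of $x$ and the outgoing turn of~$y$. If $c$ consists of cyclic words in $x,y$, then $f(c)$ is the number of subwords $xy$ in them.

\begin{lemma}\label{lem:top}
Let $c,c'$ be multiloops with reduced components, of the same total length, and with $f(c)\ne f(c')$. Then the only terms of $\sum_k\Phi_k\cl c$ which can contribute to $\cl{c'}$ are those given by triples of occurrences of the oriented edge~$E$.
\end{lemma}

\begin{proof}
The second term of \eqref{eq:Phi} gives a multiple of~$\cl c$. Consider an operation $T_{pqr}$ at three passages through one edge. If they do not all have the same direction, then $T_{pqr}$ creates a backtracking and decreases the length. Suppose that they are occurrences of one oriented edge $F\ne E$; the case $F=\overline E$ is allowed. Then $T_{pqr}$ only reconnects these occurrences at points of the edge. The resulting loops are reduced, and each occurrence of $E$ keeps both of its turns. So $f$ is preserved.
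\end{proof}

We apply Lemma~\ref{lem:top} to three kinds of words. In each case the target and the source have the same length and different values of~$f$. All the crossing signs involved are~$+1$.

\emph{The map $\lambda_\nu$.} By \eqref{T3}, a triple of gaps cuts a cyclic word into three pieces, two of which are then interchanged. In $x^2y^2$, two triples contain both the gap inside $x^2$ and the gap inside~$y^2$. They give $xyxy$, and the other two triples give $x^2y^2$. In $x^2y^3$, five triples contain the gap inside $x^2$ and at least one gap inside~$y^3$. They give $xyxy^2$, and the other five triples give $x^2y^3$. Thus $\lambda_\nu$ has the coefficients $2$ and~$5$, and its content is~$1$.

\emph{The map $j_\nu$.} We compute the coefficient of $\cl x\wedge\cl y\wedge\cl{x^2y^2}$ in $j_\nu\cl{xxyxyy}$. By \eqref{T4}, we must cut off two adjacent distinct letters so that the rest is cyclically equal to $x^2y^2$. The letters in positions $(2,3)$, $(3,4)$, $(4,5)$ contribute $+1$, $-1$, $+1$, respectively. The letters in positions $(6,1)$ leave $xyxy$ and do not contribute. So the coefficient is~$1$.

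\emph{The map $\partial\nu$.} The loops $xy$ and $x$ together contain three occurrences of~$E$. By \eqref{T2}, this triple contributes $\cl y\wedge\cl{x^2}+\cl x\wedge\cl{yx}$ to $\partial\nu(\cl{xy}\otimes\cl x)$. So the coefficient of $\cl y\wedge\cl{x^2}$ is~$1$.

All three maps have content~$1$, and Theorem~\ref{MAIN3} is proved.

\end{document}
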